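# Minimax Predictive Density for Log-Linear Count Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the minimax Kullback–Leibler risk of prediction in Poisson log-linear models, with no condition on the design and no bound on the coefficients. For every design, the risk under least favorable exposures equals, up to constants, the risk of the hardest sparse Poisson model supported on a regular triangulation of the design. We identify the latter risk, for an arbitrary family of supports, with a combinatorial quantity called the branching number. We also prove an adaptive oracle inequality and extend the results to independent samples from finite exponential families. As an application, the minimax Kullback–Leibler rate for Ising models with $p$ spins and $m$ observations is $p^2(\log p)/m$, which exceeds the parameter-counting rate by the factor $\log p$.

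**MSC:** Primary 62C20; secondary 62H17, 62J12, 52B05.

**Keywords:** Adaptation, Ising model, Kullback–Leibler divergence, Poisson regression, regular triangulation, structured sparsity.

## 1. Introduction

A predictive density turns current observations into a probability distribution for future ones. For counts, the standard model is the Poisson log-linear model. It covers Poisson regression, contingency tables and, after conditioning on the total count, every exponential family on a finite set. Classical asymptotics assigns to a model with $d$ parameters a Kullback–Leibler risk proportional to $d$. That calculation needs large expected counts. It says nothing about sparse tables, for which the maximum likelihood estimate often does not exist [11].

Yano, Kaneko and Komaki [25] studied a prototype of sparse count data, in which at most $s$ of $n$ Poisson means are nonzero. They found a minimax risk of order $s\log(n/s)$. The logarithm is the price of cells that are empty in the current data and occupied in the future data.

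The aim of this paper is to show that this one phenomenon governs every log-linear model. Each design contains sparse models as limits. We prove that, up to a constant factor, the log-linear model is never harder than the hardest of them, and we compute how hard they are.

### 1.1. Problem setting and contributions

Let $X_i\sim\mathrm{Po}(r\theta_i)$ and $Y_i\sim\mathrm{Po}(\theta_i)$, $i=1,\dots,n$, be independent current and future observations, where $r>0$ is known. Write $q(y\mid\theta)$ for the density of $Y$. The risk of a predictive density $\hat q$ and the minimax risk over $\Theta\subset\mathbb R_+^n$ are
$$
R(\theta,\hat q)=\mathbb E_\theta\log\frac{q(Y\mid\theta)}{\hat q(Y;X)},\qquad 
\mathcal R(\Theta)=\inf_{\hat q}\sup_{\theta\in\Theta}R(\theta,\hat q).
$$

We consider two kinds of parameter spaces. A *complex* $\Delta$ is a nonempty family of subsets of $[n]=\{1,\dots,n\}$, called faces, that is closed under taking subsets. It defines the *structured sparse model*
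$$
\Theta[\Delta]=\{\theta\in\mathbb R_+^n:\operatorname{supp}\theta\in\Delta\}.
$$
A *design* $A=(a_1,\dots,a_n)$ is a list of covariate vectors in a Euclidean space, and $d$ denotes its rank. Together with known *exposures* $w\in(0,\infty)^n$, it defines the *log-linear model*
$$
\Theta[A,w]=\{(w_i\mathrm e^{\langle a_i,\beta\rangle})_{i\le n}:\beta\text{ arbitrary}\}.
$$
The exposure $w_i$ is the amount of observation made at $a_i$. A bound that is uniform in $w$ is thus uniform over the distribution of the covariates on the design points.

The main contributions are as follows.

- (i) Theorem 2.1 identifies the order of $\mathcal R(\Theta[\Delta])$ for every complex.
- (ii) Theorem 2.2 identifies the order of $\sup_w\mathcal R(\Theta[A,w])$ for every design, by showing that it is the risk of a structured sparse model.
- (iii) Theorem 2.3 gives one predictive density that adapts to any countable list of log-linear models, none of which has to be correct.
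- (iv) Theorems 3.1 and 3.2 treat finite exponential families and give the minimax rate for Ising models and their higher-order versions.

### 1.2. Literature review

Predictive densities for independent Poisson counts are studied in [15]. Under unstructured sparsity, the minimax risk is found in [19] for Gaussian models and in [25] for Poisson models. The multinomial counterpart is treated in [18], and the saturated multinomial model in [4].

For exponential families and generalized linear models, finite-sample Kullback–Leibler bounds have typically required bounded log-densities or variances [3, 22], or a special design. The recent analysis of Poisson regression in [16], for example, assumes Gaussian covariates. Covering arguments in the manner of [24] lose a logarithm of the sample size in parametric models. Results without boundedness are available for weaker losses, namely Hellinger distance [2] and total variation. In particular, [10] shows that the total variation rate for Ising models is given by the number of parameters.

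For logistic regression, [5] shows that the log-likelihood ratio statistic has order $d\log(\mathrm en/d)$ for the worst design. That result concerns a different quantity and takes the supremum over designs. We know of no earlier characterization of the Kullback–Leibler risk design by design.

The geometry behind our lower bounds is known. The supports of limit points of an exponential family are the faces of its marginal polytope [11, 21]. When the weights vary, the limits are described by regular subdivisions [14, 20]. The new point is the converse statistical statement, that nothing else contributes to the risk.

The proofs borrow several ideas. The branching number is a weighted relative of the pseudo-cubes used in multiclass and list learning [6, 8], and it approximates the maximal erasure entropy of [23]. We also use the Poisson information identity [1, 25], the leave-one-out leverage identity as in [13], and compression to tight constraints in the spirit of [7, 12]. The construction for Ising models adapts Lindström's device for the coin-weighing problem [17].

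### 1.3. Organization and notation

Section 2 presents the main results, and Section 3 presents the extensions. Section 4 proves the main theorems, and Section 5 proves the auxiliary lemmas. The remaining proofs are in Appendices A and B.

For $\theta,\lambda\in\mathbb R_+^n$, put $|\theta|=\sum_i\theta_i$ and
$$
D(\theta,\lambda)=\sum_i\{\theta_i\log(\theta_i/\lambda_i)-\theta_i+\lambda_i\},
$$
which is the Kullback–Leibler divergence between the two Poisson laws. The same notation is used for scalars and subvectors. The symbol $\#$ denotes cardinality, $H$ entropy, and $I$ mutual information. A design *has an intercept* if $\langle a_i,\beta\rangle=1$ for all $i$ and some $\beta$. As in [25], let
$$
\mathcal C_r=\Big(\frac r{r+1}\Big)^r\frac1{r+1}.
$$
Throughout, $C_0=28800$. We have not tried to optimize constants.

## 2. Predictive density for sparse and log-linear models

### 2.1. Main results

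A *grid* in a complex $\Delta$ is a nonempty set $\mathcal G\subset V_1\times\dots\times V_s$, where $V_1,\dots,V_s$ are disjoint subsets of $[n]$ and $\{\sigma_1,\dots,\sigma_s\}\in\Delta$ for every $\sigma\in\mathcal G$. Let $\deg_j\sigma\ge1$ be the number of members of $\mathcal G$ that agree with $\sigma$ outside coordinate $j$. The *branching number* of $\Delta$ is
$$
b(\Delta)=\max_{\mathcal G}\ \min_{\sigma\in\mathcal G}\ \sum_{j=1}^s\log(\mathrm e\deg_j\sigma),
$$
where the maximum is over grids of all lengths $s$, and $b(\{\emptyset\})=0$. It measures how uncertain each member of a support can remain when all the others are known. Grids with one element show that $b(\Delta)$ is at least the size of the largest face.

**Theorem 2.1.** *For every complex $\Delta$ and every $r>0$,*
$$
\mathrm e^{-1}\mathcal C_r\,b(\Delta)\le\mathcal R(\Theta[\Delta])\le12\log(1+1/r)\,b(\Delta).
$$

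We next attach complexes to a design. For $h\in\mathbb R^n$, let $\Delta_h$ consist of $\emptyset$ and all sets $\sigma$ such that $(a_i)_{i\in\sigma}$ is linearly independent and, for some $\beta$,
$$
\langle a_i,\beta\rangle=h_i\quad(i\in\sigma),\qquad\langle a_i,\beta\rangle<h_i\quad(i\notin\sigma).\tag{1}
$$
By linear independence, a small change of $\beta$ makes any chosen equalities strict and keeps the others. Hence $\Delta_h$ is a complex, and each of its faces satisfies (1) unless $\Delta_h=\{\emptyset\}$. Define
$$
b(A)=\max_h b(\Delta_h).
$$
For a design with an intercept and generic $h$, the complex $\Delta_h$ is the regular triangulation of the design points with heights $h$ [9]. Faces persist under small changes of $h$, so the maximum is attained at such a triangulation. The complex $\Delta_0$ consists of the simplicial faces of the marginal polytope.

**Theorem 2.2.** *For every design $A$ and every $r>0$,*
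$$
\mathrm e^{-1}\mathcal C_r\,b(A)\le\max_h\mathcal R(\Theta[\Delta_h])\le\sup_w\mathcal R(\Theta[A,w])\le C_0\log(1+1/r)\,b(A).
$$
*Further, $\mathcal R(\Theta[A,w])\ge\mathcal R(\Theta[\Delta_0])$ for every $w$.*

For $r\ge1$, all four quantities are of order $b(A)/r$, with universal constants. For $r<1$, the ratio of the outer bounds depends on $r$ only.

The third theorem removes the assumption that the model is known or correct.

**Theorem 2.3.** *Let $\Theta[A_k,w_k]$, $k\ge1$, be log-linear models on the same cells, and let $\alpha_k>0$ satisfy $\sum_k\alpha_k\le1$. There is a predictive density $\hat q$ such that, for every $\theta\in\mathbb R_+^n$,*
$$
R(\theta,\hat q)\le\inf_k\Big\{6\inf_{\lambda\in\Theta[A_k,w_k]}D(\theta,\lambda)+C_0\log(1+1/r)\,b(A_k)+\log\frac1{\alpha_k}\Big\}.
$$

The upper bounds are derived by giving the forecaster additional information. Noisy values of the log-intensity reduce most cells to a linear regression problem. The remaining cells have an expected total count of order $d$, and there a random regular triangulation reduces the problem to a sparse one. The additional information is worth only a fraction of the unknown minimax risk, so its cost can be absorbed.

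### 2.2. Discussions

#### 2.2.1. The size of the branching number

**Proposition 2.1.** *Let $A$ be a design of rank $d\ge1$.*

- *(a) We have $d\le b(A)\le d\log(\mathrm en/d)$.*
- *(b) If the $a_i$ are integer vectors with $\|a_i\|_1\le L$ for an integer $L$, then $b(A)\le d\log\{2\mathrm e^2(L+1)\}$.*
- *(c) If $a_i=(1,t_i,\dots,t_i^{d-1})$ with distinct $t_i$ and $3\le d\le n$, then $b(\Delta_0)\ge(d/4)\log(\mathrm en/d)$.*
- *(d) If $A$ has an intercept and the $a_i$ are distinct, then $b(A)\ge\log(\mathrm en)$.*

For fixed $r$, these bounds have the following consequences.

*General designs.* Every log-linear model has minimax risk $O(d\log(\mathrm en/d))$. By (c), this is the exact order for polynomial Poisson regression, for every choice of exposures. In that case $\Theta[\Delta_0]$ contains the model of [25] with $s=\lfloor(d-1)/2\rfloor$. By (d), no bound in terms of $d$ alone holds, even for a single covariate with an intercept.

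*Contingency tables.* A hierarchical model generated by $k$ margins is spanned by indicators of marginal cells, and each cell activates $k$ of them. By (b), its minimax risk is $O(d\log(k+1))$, however sparse the table is and whichever cells are structurally missing. Parameter counting is therefore valid when $k$ is bounded. Section 3.2 shows that it fails in general.

*Variable selection.* With $p$ candidate covariates, give each subset of size $s\ge1$ the weight $2^{-s}\binom ps^{-1}$ in Theorem 2.3. The resulting risk is at most six times the approximation error of the best $s$-sparse coefficient vector, plus $O(s\log\{\mathrm e\max(n,p)/s\})$. This holds simultaneously in $s$, with no condition on the design.

#### 2.2.2. Branching and counting

If $\Delta$ consists of all sets of size at most $s$, then $b(\Delta)$ has order $s\log(\mathrm en/s)$, the rate in [25]. This is also the order of $\log\#\Delta$. In general, however, counting supports gives the wrong answer.

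**Proposition 2.2.** *Let the cells be the subsets of $[k]$, and let $\Delta$ consist of the chains under inclusion. Then $\#\Delta\ge k!$, whereas $b(\Delta)\le8k$.*

## 3. Extensions

We present two extensions: sampling with a fixed total, and Ising models.

### 3.1. Finite exponential families

Let $A$ have an intercept. The probability vectors in $\Theta[A,w]$ form the exponential family with sufficient statistic $a_i$ and base measure $w$. Let
$$
\mathcal R_m(A,w)=\inf_{\hat P}\sup_P\mathbb E\,D(P,\hat P)
$$
be the minimax risk from $m$ independent observations. Here $P$ ranges over the family, and $\hat P$ may be any probability vector.

**Theorem 3.1.** *For all $m\ge1$ and all $w$, we have $\mathcal R_m(A,w)\le2C_0\,b(A)/m$. For $m\ge d$,*
$$
\sup_w\mathcal R_m(A,w)\ge\frac{b(A)-\log(\mathrm en)}{4\mathrm em},\qquad
\inf_w\mathcal R_m(A,w)\ge\frac{b(\Delta_0)-\log(\mathrm en)}{4\mathrm em}.
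$$

In particular, every $d$-dimensional exponential family on $n$ points can be estimated at the rate $d\log(\mathrm en/d)/m$. For binary sufficient statistics the rate is at most of order $(d\log d)/m$. Neither bound has a factor $\log m$.

### 3.2. Ising models and higher-order interactions

Let the cells be the points of $\{0,1\}^p$. Let $A_{p,k}$ be the design formed by all multilinear monomials of degree at most $k$, so that $d=\sum_{j\le k}\binom pj$. The case $k=2$, $w\equiv1$ is the Ising model with arbitrary couplings and external fields.

**Proposition 3.1.** *For each $k\ge1$ there are $c_k,C_k>0$ such that, for all sufficiently large $p$,*
$$
c_k\,p^k\log p\le b(A_{p,k})\le C_k\,p^k\log p.
$$
*For $k\ge2$, the lower bound holds already for $b(\Delta_0)$.*

**Theorem 3.2.** *Fix $k\ge2$. For all sufficiently large $p$, all $m\ge d$ and all $w$,*
$$
\mathcal R_m(A_{p,k},w)\asymp\frac{p^k\log p}{m},
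$$
*with constants depending only on $k$.*

Thus the number of observations that is necessary and sufficient to learn an Ising model to Kullback–Leibler error $\varepsilon\le1$ has order $p^2(\log p)/\varepsilon$. Squared total variation error $\varepsilon$ requires only order $p^2/\varepsilon$ observations [10].

**Remark 3.1.** The supremum over $w$ in Theorem 2.2 cannot be dropped. For $k=1$ and $w\equiv1$, the minimax risk is at most $(p+1)\log(1+1/r)$; see Appendix B.3. By Proposition 3.1, other exposures raise it to order $p\log p$.

## 4. Proofs of main theorems

### 4.1. Supporting lemmas

All priors are finitely supported. We write $\omega$ for a random label with finitely many values, and $\theta=\theta(\omega)$. The Bayes risk of prediction is $I(\omega;Y\mid X)$. It is continuous in the values $\theta(\omega)$, because the Poisson law is continuous in total variation. For $Z_t\sim\mathrm{Po}(t\theta)$, put
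$$
\mathcal E(t)=\mathbb E\,D(\theta,\mathbb E[\theta\mid Z_t]).
$$
This is the Bayes risk of estimation under the loss $D$.

We use two standard facts. First, for any conditional sub-probability density $Q$,
$$
I(\omega;U\mid W)\le\mathbb E\log\frac{p(U\mid\omega,W)}{Q(U\mid W)}.\tag{2}
$$
Second, if $U$ and $V$ are conditionally independent given $(\omega,W)$, then
$$
I(\omega;U\mid V,W)\le I(\omega;U\mid W).\tag{3}
$$

The following lemmas are proved in Section 5.

**Lemma 4.1.** *The function $\mathcal E$ is nonincreasing, and*
$$
I(\omega;Y\mid X)=\int_r^{r+1}\mathcal E(t)\,dt .
$$
*Replacing $\theta$ by $c\theta$ replaces $\mathcal E(t)$ by $c\,\mathcal E(ct)$. For $Z\sim\mathrm{Po}(\theta_i)$ we have $\mathbb E D(\theta_i,Z+1)\le1$, and hence $\mathcal E(1)\le n$.*

The second lemma is a form of the minimax theorem. It converts bounds on Bayes risks into bounds for a single predictive density.

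**Lemma 4.2.** *Let $\{P_\omega\}$ be an arbitrary family of laws of a pair $(U,V)$ on a countable set, and let $c(\omega)\in\mathbb R$. Suppose that $H(V\mid U)\le\mathbb E c(\omega)$ under every finitely supported prior. Then some conditional probability $Q$ satisfies $\mathbb E_\omega\log\{1/Q(V\mid U)\}\le c(\omega)$ for all $\omega$.*

A *random half* of a set keeps each element independently with probability $1/2$.

**Lemma 4.3.** *If $\sigma$ is a random face of $\Delta$ and $\tau$ is a random half of $\sigma$, then $H(\sigma\mid\tau)\le4b(\Delta)$. Consequently, there are sub-probabilities $Q_\Delta(\cdot\mid\tau)$ on the faces containing $\tau$ such that*
$$
\mathbb E_\tau\log\{1/Q_\Delta(\sigma\mid\tau)\}\le4b(\Delta)\qquad\text{for every fixed }\sigma\in\Delta.
$$

**Lemma 4.4.** *Suppose that $\Delta_h\ne\{\emptyset\}$, fix $w$, and put $w^K_i=w_i\mathrm e^{-Kh_i}$. Every $\theta\in\Theta[\Delta_h]$ is the limit, as $K\to\infty$, of points $\theta^K\in\Theta[A,w^K]$.*

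The last lemma is the link between log-linear and sparse models. It is useful when the total intensity is small.

**Lemma 4.5.** *Let $\omega=(\theta,\lambda)$ be random in $\mathbb R_+^n\times\Theta[A,w]$. Given $\omega$, let $X,Y\sim\mathrm{Po}(\theta)$ be independent. For every fixed $\mu\in\mathbb R_+^n$,*
$$
I(\omega;Y\mid X)\le\tfrac1{16}\mathbb E D(\theta,\mu)+7\,\mathbb E|\theta|+4\,\mathbb E D(\theta,\lambda)+4b(A).
$$

We record three elementary inequalities. The function $\psi(z)=|z|-1+\mathrm e^{-|z|}$ is the Kullback–Leibler divergence between standard Laplace laws shifted by $z$. It is even and convex, vanishes at $0$, and satisfies $\psi(z)\le z-1+\mathrm e^{-z}$. Writing $\log(\lambda_i/\mu_i)=\log(\theta_i/\mu_i)-\log(\theta_i/\lambda_i)$, we obtain
$$
\sum_{i:\theta_i>0}\theta_i\,\psi\Big(\frac1{16}\log\frac{\lambda_i}{\mu_i}\Big)\le\frac{D(\theta,\mu)+D(\theta,\lambda)}{16}.\tag{4}
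$$
Next, $\log x\le x/\mathrm e$ gives
$$
\lambda_i\le2\theta_i+2D(\theta_i,\lambda_i).\tag{5}
$$
Finally, let $A_J$ be the design restricted to $J\subset[n]$. Extending heights on $J$ by sufficiently large values outside $J$ preserves (1), so
$$
b(A_J)\le b(A).\tag{6}
$$

### 4.2. Proof of Theorem 2.1

#### Step 1: Lower bound

Let $\mathcal G$ be a grid attaining $b(\Delta)$. Draw $\sigma$ uniformly from $\mathcal G$, and independently draw independent Bernoulli variables $\epsilon_1,\dots,\epsilon_s$ with mean $1/\mathrm e$. Put $\theta_{\sigma_j}=\nu\epsilon_j$ with $\nu>0$, and set the other coordinates to zero.

When estimating the coordinates in $V_j$, reveal $\sigma_{-j}$ and $\epsilon_{-j}$, that is, all components except the $j$-th. This can only decrease the Bayes risk. If $\hat\theta$ is the resulting posterior mean, the Bayes risk on $V_j$ is
$$
\mathbb E\sum_{i\in V_j}\theta_i\log(\theta_i/\hat\theta_i).
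$$
All terms are nonnegative because $\hat\theta_i\le\nu$.

Given $\sigma$, the event that $\epsilon_j=1$ and that $Z_t$ has no count in $V_j$ has probability $\mathrm e^{-1-t\nu}$. Seeing no count can only lower the probability that $\epsilon_j=1$, so $\hat\theta_{\sigma_j}\le\nu/(\mathrm e\deg_j\sigma)$ on this event. Summing over $j$ yields
$$
\mathcal E(t)\ge\mathrm e^{-1}\nu\,\mathrm e^{-t\nu}\,b(\Delta).
$$
Integrating over $(r,r+1)$ with $\nu=\log(1+1/r)$ gives the lower bound.

#### Step 2: Upper bound

Take a prior on $\Theta[\Delta]$, and first let $r=1$. Write $b=b(\Delta)$, and let $s\le b$ be the size of the largest face. Put $\sigma=\operatorname{supp}(X+Y)\in\Delta$.

In each cell of $\sigma$, choose one of its $X_i+Y_i$ counts uniformly at random. Let $\tau$ be the set of cells in which the chosen count belongs to $X$. Then $\tau$ is a random half of $\sigma$, and $\tau\subset\operatorname{supp}X$. Lemma 4.3 gives
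$$
H(\sigma\mid X)\le H(\tau\mid X)+H(\sigma\mid\tau)\le s\log2+4b.
$$

Consider the predictive density that draws $\sigma'$ from the conditional law of $\sigma$ given $X$. It then uses $\mathrm{Po}(X_i+1)$ for $i\in\sigma'$ and zero elsewhere. Its value at $Y$ is at least
$$
\mathbb P(\sigma\mid X)\prod_{i\in\operatorname{supp}\theta}\mathrm{Po}(Y_i;X_i+1).
$$
By (2) and Lemma 4.1,
$$
\mathcal E(2)\le I(\omega;Y\mid X)\le H(\sigma\mid X)+s\le6b.
$$
Since $\Theta[\Delta]$ is invariant under scaling, $\mathcal E(t)\le12b/t$ for every prior and every $t$. Lemmas 4.1 and 4.2 complete the proof. ∎

### 4.3. Proofs of Theorems 2.2 and 2.3

#### Step 1: Lower bounds

The first inequality of Theorem 2.2 follows from Theorem 2.1. By Lemma 4.4 and continuity, the Bayes risk of any prior on $\Theta[\Delta_h]$ is a limit of Bayes risks of priors on $\Theta[A,w^K]$. By Lemma 4.2, the supremum of the former Bayes risks is $\mathcal R(\Theta[\Delta_h])$. This proves the second inequality. When $h=0$ we have $w^K=w$, which proves the last assertion.

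For the upper bounds, take any $w$ and any prior for $\omega=(\theta,\lambda)\in\mathbb R_+^n\times\Theta[A,w]$. Put $\delta=\mathbb E D(\theta,\lambda)$. Steps 2–5 will show that
$$
\mathcal E(t)\le6\delta+C_0\,b(A)/t\qquad(t>0).\tag{7}
$$

#### Step 2: The cost of noisy log-intensities

Given $\omega$, let $X^0,X^1,X^2,X^3\sim\mathrm{Po}(\theta)$ be independent. Put $\mu=\mathbb E[\theta\mid X^0]$, so that $\mathbb E D(\theta,\mu)=\mathcal E(1)$.

List the counts of $X^1$ by their cells $i_1,i_2,\dots$. For each count, reveal
$$
U_k=\log\lambda_{i_k}+16\xi_k,
$$
where the $\xi_k$ are independent standard Laplace variables. Apply (2) with Laplace laws of scale $16$ centered at $\log\mu_{i_k}$. Since $X^1$ and $\mu$ are independent given $\omega$, inequality (4) gives
$$
I(\omega;U\mid X^0,X^1,X^2)\le\{\mathcal E(1)+\delta\}/16.\tag{8}
$$

Let $W=(X^0,X^1,U)$. By Lemma 4.1 and the chain rule,
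$$
\mathcal E(4)\le I(\omega;X^3\mid X^0,X^1,X^2)\le\frac{\mathcal E(1)+\delta}{16}+I(\omega;X^3\mid W,X^2).\tag{9}
$$

#### Step 3: Cells of small leverage

Let $G=\sum_iX^1_ia_ia_i^\top$, with pseudoinverse $G^+$. Define $\ell_i=a_i^\top G^+a_i$ if $a_i$ is in the range of $G$, and $\ell_i=\infty$ otherwise. The Sherman–Morrison formula gives
$$
a_i^\top(G+a_ia_i^\top)^+a_i=\ell_i/(1+\ell_i),
$$
where the right-hand side is read as $1$ if $\ell_i=\infty$.

Let $e_i$ be the $i$-th unit vector. The Poisson identity $\mathbb E[\theta_if(X^1+e_i)]=\mathbb E[X_i^1f(X^1)]$ then yields
$$
\mathbb E\sum_i\theta_i\frac{\ell_i}{1+\ell_i}=\mathbb E\operatorname{tr}(G^+G)\le d.
$$
With $\bar\ell_i=\min\{1,512\ell_i\}$, it follows that
$$
\mathbb E\sum_i\theta_i\bar\ell_i\le513d.\tag{10}
$$

Put $J=\{i:\ell_i>1/512\}$. Let $\hat\beta=G^+\sum_ka_{i_k}(U_k-\log w_{i_k})$ be the least squares estimate, and put $\hat\lambda_i=w_i\mathrm e^{\langle a_i,\hat\beta\rangle}$. For $i\notin J$,
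$$
\zeta_i:=\log(\hat\lambda_i/\lambda_i)=16\sum_kc_{ik}\xi_k,\qquad c_{ik}=a_i^\top G^+a_{i_k},\qquad\sum_kc_{ik}^2=\ell_i.
$$
Given $(\omega,X^1)$, the variable $\zeta_i$ has mean zero, and
$$
\mathbb E\,\mathrm e^{\zeta_i}=\prod_k(1-256c_{ik}^2)^{-1}\le(1-256\ell_i)^{-1}\le1+\bar\ell_i.
$$
Since $D(\theta_i,\hat\lambda_i)=D(\theta_i,\lambda_i)-\theta_i\zeta_i+\lambda_i(\mathrm e^{\zeta_i}-1)$, inequalities (2) and (5) give
$$
I(\omega;X^3_{J^c}\mid W)\le\mathbb E\sum_{i\notin J}D(\theta_i,\hat\lambda_i)\le\mathbb E\sum_{i\notin J}\{3D(\theta_i,\lambda_i)+2\theta_i\bar\ell_i\}.\tag{11}
$$

#### Step 4: Cells of large leverage

Given $W$, the set $J$ and the vector $\mu$ are fixed. Apply Lemma 4.5 to the posterior given $W$ and to the design $A_J$. Using (6) and $\bar\ell_i=1$ on $J$, we get
$$
I(\omega;X^3_J\mid W,X^2_J)\le\frac{\mathcal E(1)}{16}+\mathbb E\sum_{i\in J}\{4D(\theta_i,\lambda_i)+7\theta_i\bar\ell_i\}+4b(A).\tag{12}
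$$
By the chain rule and (3), $I(\omega;X^3\mid W,X^2)$ is at most the sum of the left-hand sides of (11) and (12). Combining (9)–(12) with $d\le b(A)$ from Proposition 2.1(a) gives
$$
\mathcal E(4)\le\mathcal E(1)/8+5\delta+3600\,b(A).\tag{13}
$$

#### Step 5: Absorbing the cost

Let $M$ be the supremum of $\mathcal E(1)-6\delta$ over all exposures and all priors. By Lemma 4.1, $M\le n<\infty$.

Multiplying $\theta$, $\lambda$ and $w$ by a common constant preserves this class of priors and multiplies $\delta$ by that constant. The scaling rule in Lemma 4.1 thus shows that the supremum of $\mathcal E(t)-6\delta$ is $M/t$. By (13),
$$
\mathcal E(4)-6\delta\le\{\mathcal E(1)-6\delta\}/8+3600\,b(A).
$$
Taking suprema gives $M/4\le M/8+3600\,b(A)$. Hence $M\le C_0b(A)$, which proves (7).

#### Step 6: Conclusion

Take a prior on triples $\omega=(k,\theta,\lambda)$ with $\lambda\in\Theta[A_k,w_k]$. Apply Lemma 4.1 and (7) conditionally on $k$ to get
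$$
\begin{aligned}
I(\omega;Y\mid X)&\le H(k)+I(\omega;Y\mid X,k)\\
&\le\mathbb E\Big\{\log\frac1{\alpha_k}+6D(\theta,\lambda)+C_0\log(1+1/r)\,b(A_k)\Big\}.
\end{aligned}
$$
Lemma 4.2 now gives Theorem 2.3. The case of a single model with $\alpha_1=1$ gives the last inequality in the display of Theorem 2.2. ∎

## 5. Proofs of auxiliary lemmas

**Proof of Lemma 4.1.** Monotonicity follows by thinning, and the scaling rule follows from the homogeneity of $D$.

The integral formula is the Poisson information identity; see [1], or average Lemma 5.1 of [25] over the prior. If some coordinates vanish, add $\varepsilon$ to all coordinates and let $\varepsilon\to0$. Both sides converge, because $\mathcal E(t)=\mathbb E\sum_i(\theta_i\log\theta_i-\hat\theta_i\log\hat\theta_i)$ and the posterior mean $\hat\theta$ is bounded.

Finally, $\mathbb E\{\theta_i/(Z+1)\}\le1$. By Jensen's inequality, $\mathbb E D(\theta_i,Z+1)=1+\theta_i\mathbb E\log\{\theta_i/(Z+1)\}\le1$. ∎

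**Proof of Lemma 4.2.** The conditional sub-probabilities form a compact convex set under pointwise convergence. Each expected loss is convex and, by Fatou's lemma, lower semicontinuous. It is therefore enough to treat finitely many labels $\omega_1,\dots,\omega_N$.

The vectors in $\mathbb R^N$ that dominate the loss vector of some $Q$ form a closed, convex, upward closed set $\mathcal K$. It is nonempty, by the hypothesis for the uniform prior. If $c\notin\mathcal K$, separation gives a prior $\pi$ with $\inf_{v\in\mathcal K}\langle\pi,v\rangle>\langle\pi,c\rangle$.

Mix the Bayes rule for $\pi$, with weight $1-\varepsilon$, with a rule whose losses are all finite. The mixture has finite losses, and its average loss is at most $\langle\pi,c\rangle-\log(1-\varepsilon)$. This is a contradiction for small $\varepsilon$. A sub-probability can finally be completed to a probability without increasing any loss. ∎

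**Proof of Lemma 4.3.** Write $b=b(\Delta)$. We first show that every random element $\sigma$ of a grid satisfies
$$
\sum_jH(\sigma_j\mid\sigma_{-j})\le2b.\tag{14}
$$
Nonempty subsets of a grid are grids. We can therefore delete the members one at a time so that the degrees $\rho_j(\sigma)$ of $\sigma$ at the moment of its deletion satisfy $\sum_j\log\{\mathrm e\rho_j(\sigma)\}\le b$.

Among members with the same $\sigma_{-j}$, the numbers $\rho_j(\sigma)$ are distinct positive integers. Thus $1/\{2\rho_j(\sigma)^2\}$ is a conditional sub-probability for $\sigma_j$ given $\sigma_{-j}$. This proves (14).

Now let $\sigma$ be a random face, put $k=\#\sigma$, and let $s\le b$ be the size of the largest face. Given $\sigma$, and independently of $\tau$, choose $\chi:[n]\to[k]$ uniformly among the colorings that are bijective on $\sigma$. (If $k=0$, take $\chi$ trivial.) Comparison with a uniform coloring in (2) gives
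$$
I(\sigma;\chi\mid\tau,k)\le\mathbb E\log(k^k/k!)\le s.
$$
Since $H(k)\le s$, we obtain
$$
H(\sigma\mid\tau)\le2s+H(\sigma\mid\tau,k,\chi).
$$

Given $(k,\chi)$, the face $\sigma$ is a random element of a grid whose parts are the color classes. Moreover $\tau=\sigma_T$ for an independent uniform subset $T\subset[k]$. Under this conditioning,
$$
H(\sigma\mid\tau)\le2^{-k}\sum_T\sum_{j\notin T}H(\sigma_j\mid\sigma_T)=2^{-k}\sum_T\sum_{j\in T}H(\sigma_j\mid\sigma_{T\setminus\{j\}})\le2b.
$$
The last inequality is (14) for the subtuples $\sigma_T$, which again lie in grids. Hence $H(\sigma\mid\tau)\le4b$. The second assertion follows from Lemma 4.2. ∎

**Proof of Lemma 4.4.** Let $\sigma=\operatorname{supp}\theta$, and take $\beta$ as in (1). By linear independence, there is $\gamma$ with $w_i\mathrm e^{\langle a_i,\gamma\rangle}=\theta_i$ for $i\in\sigma$. The coefficient vector $K\beta+\gamma$ gives
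$$
\theta_i^K=w_i\mathrm e^{\langle a_i,\gamma\rangle}\,\mathrm e^{K(\langle a_i,\beta\rangle-h_i)}\longrightarrow\theta_i\qquad\text{for all }i.\qquad∎
$$

**Proof of Lemma 4.5.** We may assume that $\mathbb E D(\theta,\mu)<\infty$. Then $\mu_i>0$ in every cell in which a count can occur.

*Step 1: Marks.* Attach to each count in cell $i$ an independent mark $u$, uniform on $(0,\lambda_i)$. Given $\omega$, this turns $X$ and $Y$ into independent Poisson processes $\tilde X$ and $\tilde Y$ on $[n]\times(0,\infty)$, with intensity $\theta_i\lambda_i^{-1}1\{u<\lambda_i\}$. By the chain rule,
$$
I(\omega;Y\mid X)\le I(\omega;\tilde X\mid X)+I(\omega;\tilde Y\mid\tilde X).\tag{15}
$$

The variable $\log(\lambda_i/u)$ is standard exponential. Put $z_i=\log(\lambda_i/\mu_i)$. The divergence of the law of $\log u$ from the Laplace law with center $\log\mu_i$ and scale $16$ is at most
$$
-1+\log32+(1+|z_i|)/16\le4+\psi(z_i/16).
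$$
By (2) and (4),
$$
I(\omega;\tilde X\mid X)\le4\,\mathbb E|\theta|+\tfrac1{16}\mathbb E\{D(\theta,\mu)+D(\theta,\lambda)\}.\tag{16}
$$

We take densities of finite point sets with respect to $\sum_{j\ge0}\kappa^{\otimes j}/j!$, where $\kappa$ is the product of counting measure and Lebesgue measure. A Poisson process with intensity $f$ has density $\mathrm e^{-\int f}\prod_xf(x)$. Consequently,
$$
\mathbb E\log p(\tilde Y\mid\omega)=\mathbb E\{D(\theta,\lambda)-|\lambda|\}.\tag{17}
$$
The density of a union of two random sets is the sum of their joint density over all ways of splitting the set in two.

*Step 2: Compression.* Choose coefficient vectors $\beta(\omega)$ for the finitely many values of $\lambda$. Fix $\varepsilon>0$, and take $\eta>0$ such that $\eta\|\beta(\omega)\|^2\le\varepsilon$ for all $\omega$. For a finite set $S$ of marked points, consider the problem
$$
\text{minimize }\ \sum_iw_i\mathrm e^{\langle a_i,\beta\rangle}+\eta\|\beta\|^2\quad\text{subject to }\ w_i\mathrm e^{\langle a_i,\beta\rangle}\ge u\ \text{ for all }(i,u)\in S.
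$$
The constraints are linear in $\beta$, and the objective is strictly convex and coercive. When the problem is feasible, let $\lambda^S\in\Theta[A,w]$ be the intensity at its unique solution.

Take $S=\tilde X\cup\tilde Y$, and write $\lambda'=\lambda^S$. Since $\beta(\omega)$ is feasible, $|\lambda'|\le|\lambda|+\varepsilon$. Let $B\subset S$ be the set of points whose constraints are tight. By convexity, $\lambda^B=\lambda'$.

Almost surely, the vectors $a_i$ attached to the points of $B$ are linearly independent. Indeed, a linear relation among them would force the same relation among the independent continuous variables $\log(u/w_i)$. In particular, the points of $B$ lie in distinct cells. Let $\sigma$ be the set of these cells, and let $\tau$ be the set of cells of $B\cap\tilde X$.

*Step 3: A predictive density for $\tilde Y$.* Given $\tilde X$, generate a point set by the following procedure. Whenever an instruction cannot be carried out, stop without output.

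1. Choose a subset $B_1\subset\tilde X$ uniformly at random. Require its points to lie in distinct cells, and call the set of these cells $\tau'$.
2. For $i\in\tau'$, let $\Gamma_i$ be the mark of the point of $B_1$ in cell $i$. For $i\notin\tau'$, let the $\Gamma_i$ be independent standard exponential variables. Put $h_i=\log(\Gamma_i/w_i)$.
3. Draw $\sigma'$ from $Q_{\Delta_h}(\cdot\mid\tau')$, and put $B_2=\{(i,\Gamma_i):i\in\sigma'\setminus\tau'\}$.
4. Output the union of $B_2$ and a Poisson process of unit intensity on $\{(i,u):u<\lambda_i^{B_1\cup B_2}\}$.

This defines a sub-probability density $Q(\cdot\mid\tilde X)$ that does not involve $\omega$. To bound its value at $\tilde Y$ from below, keep only the term with $B_1=B\cap\tilde X$ and $B_2=B\cap\tilde Y$.

Instruction 1 contributes the factor $2^{-|X|}$. Every point of $\tilde Y\setminus B$ satisfies $u<\lambda_i'$, so instruction 4 contributes $\mathrm e^{-|\lambda'|}$. Instructions 2 and 3 contribute
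$$
\prod_{i\in\sigma\setminus\tau}\mathrm e^{-\lambda_i'}\cdot\mathbb E_\Gamma\,Q_{\Delta_h}(\sigma\mid\tau),
$$
where $\Gamma_i=\lambda'_i$ on $\sigma$ and the expectation is over $(\Gamma_i)_{i\notin\sigma}$.

Restrict this expectation to the event that $\Gamma_i>\lambda_i'$ for all $i\notin\sigma$. The event has probability $\prod_{i\notin\sigma}\mathrm e^{-\lambda_i'}$. Writing $\mathbb E'$ for the conditional expectation given this event, we obtain
$$
Q(\tilde Y\mid\tilde X)\ge2^{-|X|}\,\mathrm e^{-2|\lambda'|}\,\mathbb E'Q_{\Delta_h}(\sigma\mid\tau).\tag{18}
$$

*Step 4: Averaging.* Under $\mathbb E'$, the coefficient vector of $\lambda'$ satisfies (1), so $\sigma\in\Delta_h$. The law of $h$ under $\mathbb E'$ depends only on $S$.

Given $(\omega,S)$, each point of $S$ belongs to $\tilde X$ independently with probability $1/2$. Hence $\tau$ is a random half of $\sigma$. Jensen's inequality, Fubini's theorem and Lemma 4.3 give
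$$
\mathbb E\{-\log\mathbb E'Q_{\Delta_h}(\sigma\mid\tau)\}\le4b(A).
$$
Combine this with (2), (17) and (18), and let $\varepsilon\to0$:
$$
I(\omega;\tilde Y\mid\tilde X)\le\mathbb E\{D(\theta,\lambda)+|\lambda|+|\theta|\log2\}+4b(A).
$$
Together with (5), (15) and (16), this proves the lemma. ∎

## 6. Discussion and conclusions

We have shown that the minimax risk of a log-linear model, taken uniformly over exposures, is the risk of a sparse model determined by its design. This explains why counting parameters is adequate for tables with few margins, and why it is inadequate for polynomial regression and for Ising models.

Three questions remain. First, our constants are not sharp, whereas [25] finds the exact constant under unstructured sparsity. Second, the optimal predictive densities come from a minimax argument, and we give no efficient algorithm. Third, for one prescribed exposure vector we only locate the risk between the orders $b(\Delta_0)$ and $b(A)$. These agree for polynomial regression and for the models of Theorem 3.2, but Remark 3.1 shows that they can differ.

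## Appendix A. Proofs of propositions in Section 2

### A.1. Proof of Proposition 2.1

(a) Take $h=0$ on a set of cells whose vectors form a basis of the span, and $h=1$ elsewhere. Then $\beta=0$ shows that this set is a face, so $b(A)\ge d$. Conversely, every grid has $s\le d$ and $\deg_j\sigma\le\#V_j$. By concavity,
$$
\sum_j\log(\mathrm e\,\#V_j)\le s\log(\mathrm en/s)\le d\log(\mathrm en/d).
$$

(b) After deleting redundant covariates, we may assume that $a_i\in\mathbb Z^d$. We claim that a face of $\Delta_h$ is determined by the sum of its vectors. Suppose that faces $\sigma$ and $\sigma'$ have the same sum, and take $\beta$ as in (1) for $\sigma$. Then
$$
\sum_{i\in\sigma}h_i=\sum_{i\in\sigma'}\langle a_i,\beta\rangle\le\sum_{i\in\sigma'}h_i,
$$
with equality only if $\sigma'\subset\sigma$. By symmetry, $\sigma=\sigma'$.

The sums are integer vectors of $\ell_1$-norm at most $dL$. Hence $\#\Delta_h\le2^d\binom{dL+d}{d}\le\{2\mathrm e(L+1)\}^d$. For $\sigma$ uniform on a grid,
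$$
\sum_j\mathbb E\log\deg_j\sigma=\sum_jH(\sigma_j\mid\sigma_{-j})\le H(\sigma)\le\log\#\Delta_h.
$$
Adding $s\le d$ proves (b).

(c) Let $s=\lfloor(d-1)/2\rfloor\ge d/4$. For $\#\sigma\le s$, the polynomial $-\prod_{i\in\sigma}(t-t_i)^2$ shows that $\sigma\in\Delta_0$. Take for $\mathcal G$ a product of $s$ disjoint sets, each of size $\lfloor n/s\rfloor\ge n/d$.

(d) Take $h_j=\|a_j\|^2$. Because of the intercept, $j\mapsto\|a_j\|^2-\|a_j-a_i\|^2$ is a linear function of $a_j$ on the design. Thus every singleton $\{i\}$ is a face, and $\mathcal G=[n]$ is a grid of length one. ∎

### A.2. Proof of Proposition 2.2

There are $k!$ maximal chains. Let $\sigma$ be uniform on a grid attaining $b(\Delta)$, and let $\tau$ be a random half of $\sigma$. The grid has length at most $k+1$, and the chain rule gives
$$
H(\sigma\mid\tau)\ge\tfrac12\sum_jH(\sigma_j\mid\sigma_{-j})\ge\tfrac12\{b(\Delta)-k-1\}.
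$$

To describe $\sigma$ given $\tau$, first specify the cardinalities of its members, at a cost of $(k+1)\log2$. Then specify, for each $x\in[k]$, how many members contain $x$. The number of possibilities for $x$ is one plus the lengths of the runs of erased members just below and just above its position. Its expectation is at most $3$.

Therefore $H(\sigma\mid\tau)\le(k+1)\log2+k\log3$, which gives $b(\Delta)\le8k$. ∎

## Appendix B. Proofs for Section 3

### B.1. Proof of Theorem 3.1

*Upper bound.* Take a prior on the family, and let $\rho(m)$ be its Bayes risk from $m$ observations. The function $\rho$ is nonincreasing. With $\theta=P$, the total count is ancillary, so $\mathcal E(m)=\mathbb E\rho(N)$ for $N\sim\mathrm{Po}(m)$. Since $\mathbb P(N\le m)\ge1/2$, inequality (7) with $\delta=0$ gives $\rho(m)\le2C_0b(A)/m$. Now apply Lemma 4.2.

*Lower bounds.* The claims are trivial for $d=1$, so let $m\ge d\ge2$. Take a grid attaining $b(\Delta_h)$, and keep only the members with one fixed value of $\sigma_1$. The other degrees are unchanged, so
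$$
\sum_{j\ge2}\log(\mathrm e\deg_j\sigma)\ge b(\Delta_h)-\log(\mathrm en).
$$
Draw $\sigma$ and the $\epsilon_j$ as in Section 4.2. Give mass $\epsilon_j/m$ to the cell $\sigma_j$ for $j\ge2$, and give the remaining mass to $\sigma_1$.

The loss $D$ is a sum of nonnegative terms over cells, so we may again treat each $V_j$ separately and reveal $\sigma_{-j}$ and $\epsilon_{-j}$. Given $\sigma$, the event that $\epsilon_j=1$ and the sample misses $V_j$ has probability $\mathrm e^{-1}(1-1/m)^m\ge1/(4\mathrm e)$.

The likelihood of a sample that misses $V_j$ does not depend on $\sigma_j$, and it is no larger for $\epsilon_j=1$ than for $\epsilon_j=0$. On the event above, the posterior mean of $P_{\sigma_j}$ is therefore at most $1/(m\,\mathrm e\deg_j\sigma)$. The Bayes risk is thus at least $\{b(\Delta_h)-\log(\mathrm en)\}/(4\mathrm em)$.

Lemma 4.4, followed by normalization, transfers this bound to the exponential families. For $h=0$ it does so for every $w$. ∎

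### B.2. Proofs of Proposition 3.1 and Theorem 3.2

The upper bound in Proposition 3.1 is Proposition 2.1(b) with $L=d$. For the lower bound, we construct a product grid with order $p^k$ factors, each of size a fixed power of $p$.

*Step 1: Encoding integers by binary functions.* Let $\nu$ be the largest even integer with $(k+4)4^\nu\le p$. Put
$$
N=2^\nu,\qquad L=\lfloor2^{(\nu-2)/4}\rfloor,\qquad\mathcal S=\{S\subset[\nu]:\#S\ge\nu/2\}.
$$
Then $\#\mathcal S\ge N/2$. For a function $f$ on the subsets of $[\nu]$, define
$$
M_Sf=\sum_{T\subset S}(-1)^{\#(S\setminus T)}f(T).
$$

For $S\in\mathcal S$ and an integer $1\le u\le L^2$, choose $u$ subsets $T\subset S$ with $\#(S\setminus T)$ even. This is possible because $L^2\le2^{\#S-1}$. Let $f_{S,u}(T)=1$ if $T\cap S$ is one of the chosen sets, and let $f_{S,u}(T)=0$ otherwise. Then
$$
M_Sf_{S,u}=u,\qquad M_{S'}f_{S,u}=0\quad\text{if }S'\not\subset S.\tag{19}
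$$
For the second identity, pair the subsets of $S'$ that differ in one fixed element of $S'\setminus S$.

*Step 2: A set of admissible configurations.* Name some of the $p$ binary variables as follows:

- $z_{S,t}$ for $S\in\mathcal S$ and $t\in[L]$;
- $v_l$ for $l\in[N]$;
- $y^{(c)}_j$ for $c\in[k-1]$ and $j\in[N^2]$;
- $x_{\alpha,T,l}$ for $\alpha\in\{0,1,2\}$, $T\subset[\nu]$ and $l\in[N]$.

At most $(k+4)N^2\le p$ variables are used. Let $F$ be the zero set in $\{0,1\}^p$ of the nonnegative quadratic function
$$
\begin{aligned}
&\Big(\sum z-1\Big)^2+\Big(\sum v-1\Big)^2+\sum_c\Big(\sum y^{(c)}-1\Big)^2+\sum_{\alpha,T,l}x_{\alpha,T,l}(1-v_l)\\
&\quad+\sum_{\alpha,T}\Big(\sum_lx_{\alpha,T,l}-\sum_{S,t}f_{S,t^\alpha}(T)z_{S,t}\Big)^2+(\text{the sum of the unused variables}).
\end{aligned}
$$
A point of $F$ has exactly one nonzero entry in each of $z,v,y^{(1)},\dots,y^{(k-1)}$, at positions $(S,t),l,j_1,\dots,j_{k-1}$ say. These positions can be chosen freely. They determine the remaining variables through $x_{\alpha,T,l'}=f_{S,t^\alpha}(T)1\{l'=l\}$.

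Partition $F$ into blocks according to $(S,l,j_1,\dots,j_{k-1})$. There are $s\ge N^{2k}/2$ blocks, and each has $L$ points, indexed by $t$. Number the blocks $V_1,\dots,V_s$ in order of nondecreasing $\#S$.

For the block $V_\gamma$ with label $(S,l,j_1,\dots,j_{k-1})$, define the polynomials of degree $k$
$$
g_{\gamma,\alpha}=\prod_{c=1}^{k-1}y^{(c)}_{j_c}\cdot\sum_{T\subset S}(-1)^{\#(S\setminus T)}x_{\alpha,T,l},\qquad\alpha=0,1,2.
$$
An earlier block either has different indices $(l,j_1,\dots,j_{k-1})$ or has a set that does not contain $S$. By (19),
$$
g_{\gamma,\alpha}=t^\alpha\ \text{ on }V_\gamma,\qquad g_{\gamma,\alpha}=0\ \text{ on }V_1\cup\dots\cup V_{\gamma-1}.\tag{20}
$$

*Step 3: Every transversal is a face.* Let $k\ge2$. Call a set of cells *facial* if it is the zero set of a nonnegative function in the span of the covariates. The set $F$ is facial.

Suppose that $F'$ is the zero set of such a function $g'$, and that a function $g$ in the span is nonnegative on $F'$. Then $F'\cap\{g=0\}$ is facial, as $Kg'+g$ shows for large $K$.

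Choose any points $\sigma_\gamma\in V_\gamma$, with indices $t_\gamma$, and put
$$
F_\gamma=V_1\cup\dots\cup V_\gamma\cup\{\sigma_{\gamma+1},\dots,\sigma_s\}.
$$
Then $F_s=F$. Suppose that $F_\gamma$ is facial. Start from $g_{\gamma,2}-2t_\gamma g_{\gamma,1}+t_\gamma^2g_{\gamma,0}$, and successively subtract multiples of $g_{\gamma+1,0},\dots,g_{s,0}$ so that the result vanishes at $\sigma_{\gamma+1},\dots,\sigma_s$.

By (20), the result equals $(t-t_\gamma)^2$ on $V_\gamma$ and vanishes on the earlier blocks. Hence $F_{\gamma-1}$ is facial. By induction, so is $F_0=\{\sigma_1,\dots,\sigma_s\}$.

The matrix $(g_{\gamma,0}(\sigma_{\gamma'}))_{\gamma,\gamma'}$ is triangular with unit diagonal, so the covariate vectors of these points are linearly independent. Thus $F_0\in\Delta_0$, and $V_1\times\dots\times V_s$ is a grid. Since $N^2\ge p/\{16(k+4)\}$,
$$
b(\Delta_0)\ge s\log(\mathrm eL)\ge c_k\,p^k\log p
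$$
for all sufficiently large $p$.

For $k=1$, run the same argument in the design restricted to $F$, where $F$ is trivially facial, and apply (6). This proves Proposition 3.1.

Finally, $\log(\mathrm en)=1+p\log2$ is negligible compared with $p^k\log p$. Theorem 3.2 therefore follows from Theorem 3.1. ∎

### B.3. Proof of Remark 3.1

For $k=1$ and $w\equiv1$, the intensity is $|\theta|$ times a product of $p$ Bernoulli laws. Given $Z\sim\mathrm{Po}(\theta)$, estimate $|\theta|$ by $|Z|+1$, and estimate each Bernoulli law by Laplace's add-one rule. From $j$ observations, that rule has Kullback–Leibler risk at most $1/(j+1)$. Hence
$$
\mathcal E(1)\le1+p\,\mathbb E\{|\theta|/(|Z|+1)\}\le p+1
$$
for every prior. The model is invariant under scaling, so $\mathcal E(t)\le(p+1)/t$. Lemmas 4.1 and 4.2 complete the proof. ∎
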